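\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Incoherent solitons in logarithmic media with an arbitrary nonlocal response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact condition for self-trapping of partially coherent light in a logarithmic medium with any radially nonincreasing nonlocal response. Solitons whose modal powers decay at the rate $\beta$ exist if and only if $n_2\beta>1$, whatever the shape and range of the response. For a Gaussian response we obtain the complete spectrum of internal modes and prove linear stability against all perturbations of finite power.
\end{abstract}

\maketitle

A beam with a randomly fluctuating phase can trap itself when the medium is too slow to follow the fluctuations. The resulting incoherent solitons have been seen in photorefractive crystals \cite{Mitchell} and in nematic liquid crystals \cite{Peccianti}. In liquid crystals the nonlinearity is also {\em nonlocal}, so that the index at a point depends on the intensity throughout a neighborhood of that point.

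Many of the exact results on such beams come from the logarithmic nonlinearity. In local media it supports Gaussian incoherent solitons and breathers \cite{CCJ,CCMS,KEB,Hansson}, including twisted \cite{Ponomarenko} and white-light \cite{Buljan} ones, and its coherent soliton is known to be stable \cite{Cazenave}. Coherent beams in the nonlocal model were treated in Ref.~\cite{MS}. Kr\'olikowski, Bang, and Wyller \cite{KBW} combined nonlocality with incoherence. For a Gaussian response function they found the evolution of Gaussian-Schell beams. They showed that these beams form solitons when the nonlinear coefficient $n_2$ and the coherence radius $r_c$ satisfy $n_2r_c^2>2$, regardless of the range of the response.

Their analysis requires both the response and the beam to be Gaussian. It does not cover the exponential and diffusive responses of real materials, and it tests stability only against changes of the beam parameters. Later work has dealt with closed-form solitons in liquid crystal cells \cite{Makris} and with instantaneous nonlocal media \cite{Cohen}. Rigorous existence theorems are available for mixed states of the Hartree equation \cite{Aki} and for scalar convolution equations \cite{Herrmann}, but they rest on a variational principle. In the model of Ref.~\cite{KBW} the index change is not the derivative of an energy with respect to the intensity, so neither these methods nor the usual energy criteria for stability apply.

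Here we remove both restrictions, obtaining three results that are, to our knowledge, new. (A) We find a necessary and sufficient condition for soliton formation with an arbitrary radially nonincreasing response. (B) For the diffusive response we turn it into an optimal bound on the coherence radius of all single-hump solitons. (C) For the Gaussian response we solve the full linear stability problem.

The mutually incoherent components $\psi_j(\vec r,z)$ of the beam, with $\vec r\in\mathbb R^d$ and $d\ge1$, obey
\begin{equation}\label{model}
i\frac{\partial\psi_j}{\partial z}=H\psi_j,\quad
H=-\frac12\nabla^2+V,\quad V=-n_2\ln J .
\end{equation}
Here $n_2>0$, $I=\sum_j|\psi_j|^2$ is the intensity, and $J=R*I$ is its convolution with the response function. We assume throughout that $R\ge0$ is even, $\int R=1$, and $\int R\ln(2+r)<\infty$. Multiplying $I$ by a constant only shifts $V$, so the power can be normalized at will.

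By a soliton we mean a mutual coherence function
\begin{equation}
\Gamma(\vec r_1,\vec r_2)=\sum_j\lambda_j\varphi_j(\vec r_1)\varphi_j^*(\vec r_2),
\quad H\varphi_j=E_j\varphi_j ,
\end{equation}
with $\lambda_j\ge0$, for which $I(\vec r)=\Gamma(\vec r,\vec r)$ is bounded, $J>0$, and both $\int I\ln(2+r)$ and $\sum_j\lambda_j|E_j|$ are finite. Then $V$ is continuous and tends to infinity, and the $\varphi_j$ are taken to be a complete orthonormal set of modes. We say that the soliton has {\em decay rate} $\beta$ if $\beta$ is the smallest number for which
\begin{equation}\label{rate}
0\le\ln(\lambda_j/\lambda_k)\le\beta(E_k-E_j)\quad\text{whenever }E_j\le E_k .
\end{equation}
The simplest case is $\Gamma\propto e^{-\beta H}$, which we call a Gibbs soliton.

The meaning of $\beta$ is seen from the Feynman-Kac formula \cite{Simon},
\begin{multline}\label{FK}
e^{-\beta H}(\vec r_1,\vec r_2)=(2\pi\beta)^{-d/2}e^{-|\vec r_1-\vec r_2|^2/2\beta}\\
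\times\mathbb E\exp\Big[n_2\beta\int_0^1\ln J\big(\vec r_s+\sqrt\beta\,\vec\xi(s)\big)ds\Big].
\end{multline}
Here $\vec r_s=(1-s)\vec r_1+s\vec r_2$, and $\mathbb E$ averages over the standard Brownian bridge $\vec\xi$, with $\vec\xi(0)=\vec\xi(1)=0$. Thus $\sqrt{2\beta}$ is the coherence radius wherever the induced waveguide is flat.

The solitons of Ref.~\cite{KBW} are Gibbs solitons. Indeed, a Gaussian-Schell beam has $I\propto e^{-r^2/\rho^2}$, degree of coherence $e^{-|\vec r_1-\vec r_2|^2/r_c^2}$, and effective coherence radius $\theta$ given by $\theta^{-2}=r_c^{-2}+(2\rho)^{-2}$. By Mehler's formula \cite{Starikov} it is the Gibbs state of the potential $\Omega^2r^2/2$, where
\begin{equation}\label{GS}
\rho^2=\frac1{\Omega\tau},\quad \theta^2=\frac{4\tau}\Omega,\quad
\tau=\tanh\eta,\quad\eta=\frac{\beta\Omega}2 .
\end{equation}
For $R\propto e^{-r^2/\sigma^2}$ it is a soliton when $\Omega^2=2n_2/(\rho^2+\sigma^2)$, that is,
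\begin{equation}\label{GScond}
n_2\beta=\frac{\eta}{\tanh\eta}\Big(1+\frac{\sigma^2}{\rho^2}\Big).
\end{equation}
Since $r_c^2=2\sinh(\beta\Omega)/\Omega\to2\beta$ for wide beams, the thresholds $n_2r_c^2=2$ and $n_2\beta=1$ coincide in this family. Our main result is that the second threshold holds in general.

{\em (A) Let $R$ be radially nonincreasing. A soliton with decay rate $\beta$ exists if and only if}
\begin{equation}\label{threshold}
\gamma\equiv n_2\beta>1 .
\end{equation}
{\em Above the threshold there is a Gibbs soliton with a positive, radially nonincreasing intensity. The necessity of Eq.~(\ref{threshold}) holds for every even $R$ and for beams of any shape.}

To prove necessity we compare the soliton with its translates by means of the relative entropy, a device familiar from the theory of symmetry breaking \cite{FP}. Set $\int I=1$, let a subscript $y$ denote translation by $\vec y$, and put $O_{jk}=|\langle\varphi_j,\varphi_{k,y}\rangle|^2$. The rows and columns of $O$ sum to one. The relative entropy ${\rm tr}\,\Gamma(\ln\Gamma-\ln\Gamma_y)$ cannot increase under a measurement \cite{Lindblad}. For a measurement of position this means that it is at least $\int I\ln(I/I_y)$. Adding the same inequality with $\Gamma$ and $\Gamma_y$ exchanged, and using Eq.~(\ref{rate}), we get
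\begin{align}
\int(I-I_y)\ln\frac I{I_y}
&\le\sum_{j,k}O_{jk}(\lambda_j-\lambda_k)\ln\frac{\lambda_j}{\lambda_k}\nonumber\\
&\le\beta\sum_{j,k}O_{jk}(\lambda_j-\lambda_k)(E_k-E_j)\nonumber\\
&=\beta\int(IV_y+I_yV-2IV).\label{entropy}
\end{align}
In the last line we used $\sum_kO_{jk}E_k=\langle\varphi_j,H_y\varphi_j\rangle$ and its transposed version, after which the kinetic terms cancel. The rearrangement is allowed because the $E_j$ are bounded below and $\sum_j\lambda_j|E_j|<\infty$.

Averaging Eq.~(\ref{entropy}) over $\vec y$ with the even weight $R$ gives $A\le\gamma B$, where
\begin{equation}
A=\int(I-J)\ln I,\qquad B=\int(I-J)\ln J .
\end{equation}
The integrals $\int I\ln I$ and $\int J\ln J$ are finite, since $I$ and $J$ are bounded and have a logarithmic moment. Also $\int I\ln J$ is finite, since the energy is. Hence $B$, and with it $A$, is finite.

The Fourier transform of $R$ equals one only at the origin, so $J\ne I$ and
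\[
A-B=\int(I-J)\ln(I/J)>0 .
\]
The inequalities of Gibbs and Jensen give $A\ge\int I\ln I-\int J\ln J\ge0$. Therefore $B\ge0$, then $A>0$, and then $B>0$. We arrive at
\begin{equation}\label{AB}
n_2\beta\ge A/B>1 .
\end{equation}
For Gaussian $I$ and $R$ one finds $A/B=1+\sigma^2/\rho^2$, so Eq.~(\ref{AB}) is the general counterpart of Eq.~(\ref{GScond}).

We now construct a soliton for every $\gamma>1$. Measuring lengths in units of $\sqrt\beta$ sets $\beta=1$ and $n_2=\gamma$. By Eq.~(\ref{FK}) it suffices to find a localized solution of $I=TI$, where
\begin{equation}\label{T}
TI(\vec r)=\mathbb E\exp\Big[\gamma\int_0^1\ln J\big(\vec r+\vec\xi(s)\big)ds\Big],
\end{equation}
because $\Gamma=(2\pi)^{d/2}e^{-H}$ then has intensity $I$. Note that $T(cI)=c^\gamma TI$. The main difficulty is to avoid the uniform solutions $I=0$ and $I=1$. We work in the cone $\mathcal C$ of nonzero, nonnegative, bounded, radially nonincreasing functions, write $\mathcal B_L$ for the centered ball of radius $L$, and proceed in five steps.

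(i) {\em $T$ is continuous and preserves $\mathcal C$.} For $I\in\mathcal C$ the function $J$ is continuous and lies in $\mathcal C$. The set $\{J>0\}$ is an open ball or the whole space. Almost every path $\vec r+\vec\xi$ either stays in this set or leaves its closure.

Let $I_n\to I$ boundedly and almost everywhere within $\mathcal C$. Then $J_n\to J$ pointwise, and by monotonicity locally uniformly. The exponent in Eq.~(\ref{T}) converges on paths of the first kind and tends to $-\infty$ on those of the second. Hence $TI_n\to TI$ pointwise. For the same reason $TI(\vec r)$ is the limit of the discretizations
\begin{equation}
F_n(\vec r)=(2\pi)^{d/2}\!\int\prod_{j=1}^nG_n(\vec u_j-\vec u_{j-1})J(\vec u_j)^{\gamma/n}.
\end{equation}
Here $G_n$ is the normalized Gaussian of variance $1/n$ per coordinate, $\vec u_0=\vec u_n=\vec r$, and the other $\vec u_j$ are integrated over.

Clearly $F_n$ is radial. To see that it is nonincreasing we use two-point reflection \cite{Burchard}. For $r<r'$, let $S$ be the reflection that exchanges $\vec r$ and $\vec r\,'$. The half-space containing $\vec r$ also contains the origin. Fold all integrals onto this half-space. Then $F_n(\vec r)$ and $F_n(\vec r\,')$ are the two diagonal entries of an integrated product of matrices of the forms
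\[
\begin{pmatrix}G&G'\\G'&G\end{pmatrix},\qquad
\begin{pmatrix}W&0\\0&W'\end{pmatrix},
\]
where $G=G_n(\vec u-\vec v)\ge G'=G_n(\vec u-S\vec v)$ and $W=J(\vec u)^{\gamma/n}\ge W'=J(S\vec u)^{\gamma/n}$. In the basis $(1,\pm1)/\sqrt2$ both matrices have nonnegative entries, and so does the product. The difference $F_n(\vec r)-F_n(\vec r\,')$ is the sum of the two off-diagonal entries in this basis, and is therefore nonnegative.

(ii) {\em Two-sided bounds.} Fix $r_0>0$ with $R(3r_0)>0$ and let $m(I)=\int_{\mathcal B_{r_0}}I$. On $\mathcal B_{2r_0}$ we have $J\ge R(3r_0)m(I)$, and the bridge stays in $\mathcal B_{r_0}$ with positive probability. This bounds $TI$ from below on $\mathcal B_{r_0}$.

No translate of $\mathcal B_{r_0}$ carries more power than $m(I)$, so $m(J)\le m(I)$. By monotonicity,
\[
J(r)\le m(I)\,|\mathcal B_{r_0}|^{-1}\max\{1,(r_0/r)^d\}.
\]
Thus $TI/m(I)^\gamma$ is at most a constant times the diagonal heat kernel of the potential $-\gamma d\max\{0,\ln(r_0/r)\}$. This potential lies in $L^p$ for every finite $p$, and such potentials have a bounded heat kernel at each positive time \cite{Simon}. Consequently
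\begin{equation}\label{bounds}
TI\ge C_1m(I)^\gamma\ \text{on }\mathcal B_{r_0},\quad
TI\le C_2m(I)^\gamma\ \text{on }\mathbb R^d,
\end{equation}
with positive constants independent of $I\in\mathcal C$.

(iii) {\em A nonzero solution.} For $L>r_0$ let $\chi_L$ be the indicator function of $\mathcal B_L$. Consider the functions $I\in\mathcal C$ that vanish outside $\mathcal B_L$ and satisfy $m(I)=1$ and $I\le C_2/(C_1|\mathcal B_{r_0}|)$. They form a nonempty convex set, which is compact in $L^1$ by Helly's selection theorem. By (i) and (ii), the map $I\mapsto\chi_LTI/m(TI)$ sends this set continuously into itself. Schauder's theorem gives a fixed point $\tilde I$.

The rescaled function $I_L=m(T\tilde I)^{-1/(\gamma-1)}\tilde I$ solves
\begin{equation}
I_L=\chi_LTI_L .
\end{equation}
By Eq.~(\ref{bounds}), $I_L$ is bounded above and $m(I_L)$ is bounded away from zero, uniformly in $L$. Helly's theorem and (i) give a sequence $L\to\infty$ along which $I_L$ converges pointwise to some $I\in\mathcal C$ with $I=TI$.

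If $J>0$ on a ball, then $I=TI>0$ on that ball, and so $J>0$ on a ball whose radius is larger by $r_0$. Hence $I$ and $J$ are positive everywhere, and $I$ is continuous. Letting $r\to\infty$ in Eq.~(\ref{T}) gives $I(\infty)=I(\infty)^\gamma$, so $I(\infty)$ is 0 or 1.

(iv) {\em The solution has no background.} Jensen's inequality, applied to the integral over $s$ and then to the convolution with $R$, gives
\begin{equation}\label{sub}
I_L\le K*I_L^\gamma,\qquad I\le K*I^\gamma .
\end{equation}
Here $K$ is the convolution of $R$ with the density of $\vec\xi(s)$ averaged over $s\in(0,1)$. It is a positive radial probability density.

Suppose that $I(\infty)=1$. Then $r_L=\sup\{r:I_L(r)\ge1/2\}$ tends to infinity. Along a subsequence, $I_L(r_L+t)$ converges for every real $t$ to a nonincreasing front $U(t)$. We have $U\ge1/2$ for $t<0$ and $U\le1/2$ for $t>0$. Also $U\le I(r)$ for every $r$, so that $U\le1$. Regarded as a function of the first Cartesian coordinate, $U$ inherits from Eq.~(\ref{sub}) the inequality $U\le K*U^\gamma$. This forces $U(-\infty)=1$. The nondecreasing function $v=1-U$ therefore satisfies
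\begin{equation}\label{front}
v\ge K*[1-(1-v)^\gamma]>0,\qquad v(-\infty)=0 .
\end{equation}

Choose $1<\gamma'<\gamma$ and $t_0$ such that $1-(1-v)^\gamma\ge\gamma'v$ for $t\le t_0$. Choose $\Lambda$ such that $\kappa=\gamma'\int_{\mathcal B_\Lambda}K>1$. Let $Y_1,Y_2,\dots$ be the first coordinates of independent vectors drawn from $K$ conditioned on $\mathcal B_\Lambda$. Iterating Eq.~(\ref{front}) gives, for $t\le t_0-n\Lambda$,
\begin{equation}
v(t)\ge\kappa^n\,\mathbb E\,v(t+Y_1+\dots+Y_n)\ge\tfrac12\kappa^nv(t),
\end{equation}
since the sum is symmetric and $v$ is nondecreasing. For $\kappa^n>2$ this contradicts $v>0$. Hence $I(\infty)=0$.

(v) {\em The power and energy are finite.} Let $h(r)=1+\ln(1+r)$, which obeys $h(|\vec r+\vec y|)\le h(r)h(y)$. Choose $\epsilon>0$ with $\epsilon\int Kh<1$. By (iv), $I^\gamma\le\epsilon I+C\chi_\Lambda$ for some $C$ and $\Lambda$. Iteration of Eq.~(\ref{sub}) gives
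\begin{equation}
I\le C\sum_{n\ge1}\epsilon^{n-1}K^{*n}*\chi_\Lambda ,
\end{equation}
and so $\int Ih<\infty$. The same argument with $h=(1+r)^k$ or $h=e^{kr}$, $k>0$, shows that $I$ has every such moment that $R$ has.

Finally, Eq.~(\ref{FK}) and Jensen's inequality give ${\rm tr}\,e^{-H/n_2}\le(n_2/2\pi)^{d/2}\int J<\infty$. As $\beta>1/n_2$, the sum $\sum_j|E_j|e^{-\beta E_j}$ converges. This completes the proof of (A).

The range of the response has dropped out of the threshold for a simple reason. The number $\gamma$ is the gain that the map $T$ gives to an infinitely long ripple on a uniform beam, and such a ripple does not feel a normalized $R$. Step (iv) shows that when this gain exceeds one, a wide plateau of light cannot have a stationary edge.

The threshold can also be stated in terms of a directly measurable quantity. For any beam of unit power in $d=2$, define the effective coherence radius through the angular spread,
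\begin{equation}
\frac4{\theta^2}=\sum_j\lambda_j\int|\nabla\varphi_j|^2 .
\end{equation}
For Gaussian-Schell beams this is the $\theta$ used above. Consider the diffusive response $R=K_0(r/\sigma)/(2\pi\sigma^2)$, with $K_0$ the modified Bessel function. It corresponds to the equation $J-\sigma^2\nabla^2J=I$, commonly used for liquid crystals.

{\em (B) For the diffusive response, every soliton with a radially nonincreasing intensity satisfies $n_2\theta^2>2$, whatever its modal powers. The constant 2 is optimal.}

To show this, put $w=-\ln J$, so that $w'\ge0$. The Wronskian $r(J'R-JR')$ has derivative $-rRI/\sigma^2$ and vanishes at infinity, so it is nonnegative. Hence $w'\le-R'/R$. As $J$ is continuously differentiable, $w'$ is bounded. The modes decay exponentially, and the virial theorem gives $4/\theta^2=n_2\int Irw'$.

We substitute $I=J-\sigma^2\nabla^2J$ and use $\int Jrw'=2$. With $\phi=rw'$ we have $r\nabla^2J=-(J\phi)'$, and two integrations by parts give
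\[
\int_0^\infty(J\phi)'\phi\,dr=-\frac12\int_0^\infty Jw'\phi^2dr .
\]
The boundary terms vanish because $r^2J\to0$. It follows that
\begin{equation}\label{virial}
\frac2{\theta^2}=n_2\Big[1-\frac{\sigma^2}4\int Jr\,(w')^3d\vec r\,\Big]<n_2 .
\end{equation}

For optimality take the Gibbs solitons of (A), which have a finite second moment by (v). They obey the standard equipartition bound. Indeed, with $x_{jk}=\langle\varphi_j,x\varphi_k\rangle$,
\begin{multline}
\sum_j\lambda_j\!\int|\partial_x\varphi_j|^2
=\sum_{j,k}\frac{\lambda_j+\lambda_k}2(E_k-E_j)^2|x_{jk}|^2\\
\ge\frac1\beta\sum_{j,k}(\lambda_j-\lambda_k)(E_k-E_j)|x_{jk}|^2=\frac1\beta .
\end{multline}
Here we used that the arithmetic mean exceeds the logarithmic mean, together with the sum rule $\sum_k(E_k-E_j)|x_{jk}|^2=1/2$. Thus
\begin{equation}
2/n_2<\theta^2\le2\beta ,
\end{equation}
and letting $\beta$ decrease to $1/n_2$ completes the proof of (B).

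We turn to stability, for the response $R\propto e^{-r^2/\sigma^2}$ with $\sigma>0$ and the solitons (\ref{GS}), (\ref{GScond}) of unit power. Take the $\varphi_j$ real and write $\psi_j=e^{-iE_jz}(\sqrt{\lambda_j}\varphi_j+u_j)$. The perturbations $u_j$ are arbitrary apart from having finite total power, $\|u\|^2=\sum_j\int|u_j|^2$. They need not be Gaussian, symmetric, or mutually orthogonal. Let
\begin{equation}
a=\frac{\rho^2}{\rho^2+\sigma^2},\qquad p_\pm=\frac{1\pm\tau}2 .
\end{equation}

{\em (C) For every $\epsilon>0$ there is a constant $C_\epsilon$ such that all solutions of the linearized equations obey $\|u(z)\|\le C_\epsilon e^{\epsilon|z|}\|u(0)\|$. The spectrum consists of the frequencies $\omega=\nu\Omega$, where $\nu$ is an integer or a root of}
\begin{equation}\label{disp}
1=\frac{a^{N-1}}\tau\sum_{k=0}^N\binom Nk\frac{(2k-N)\,p_+^kp_-^{N-k}}{(2k-N)^2-\nu^2}
\end{equation}
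{\em for some $N\ge2$. All these roots are real.}

To derive this we collect the modes into functions of two points, as in thermofield dynamics \cite{Umezawa}:
\begin{align}
\Psi(\vec r,\vec r\,')&=\sum_j\sqrt{\lambda_j}\,\varphi_j(\vec r)\varphi_j(\vec r\,'),\nonumber\\
\Psi\,(f+ig)&=\sum_ju_j(\vec r)\varphi_j(\vec r\,').
\end{align}
The function $\Psi$ is a positive Gaussian. The real functions $f$ and $g$ belong to the Hilbert space $\mathcal H$ with weight $\Psi^2$, and $\|u\|^2=\|f\|^2+\|g\|^2$. Linearization of Eq.~(\ref{model}) gives
\begin{equation}\label{lin}
\partial_zf=\mathcal Lg,\qquad\partial_zg=-\mathcal Lf+2n_2QPf .
\end{equation}
Here $\mathcal L=\Psi^{-1}(H-H')\Psi$ is self-adjoint, with $H'$ acting on $\vec r\,'$. The operator $Pf=I^{-1}\int\Psi^2f\,d\vec r\,'$ is the orthogonal projection onto functions of $\vec r$ alone, and $Q\phi=R*(I\phi)/J$.

Let $\mathcal H_N$ consist of the polynomials of degree $N$ that are orthogonal to all those of lower degree. For each Cartesian direction $x$, let $c$ and $c'$ be the lowering operators of $H$ and $H'$, and define
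\begin{equation}
b_+=\frac{c-e^{-\eta}c'^\dagger}{\sqrt{1-e^{-2\eta}}},\qquad
b_-=\frac{c'-e^{-\eta}c^\dagger}{\sqrt{1-e^{-2\eta}}} .
\end{equation}
These are independent boson operators that annihilate $\Psi$, and $\Psi\mathcal H_N$ is their $N$-quantum space. Direct substitution gives
\begin{align}
H-H'&=\Omega\sum_{\rm directions}(b_+^\dagger b_+-b_-^\dagger b_-),\nonumber\\
x&=\frac\rho{\sqrt2}\sum_\pm\sqrt{p_\pm}\,(b_\pm+b_\pm^\dagger).
\end{align}

Both $\mathcal L$ and $P$ preserve $\mathcal H_N$, and $P\mathcal H_N$ consists of the Hermite polynomials of degree $N$ in $\vec r$. Such a polynomial creates $N$ quanta, each through an operator $\sqrt{p_+}b_+^\dagger+\sqrt{p_-}b_-^\dagger$. Hence, for any function $F$, the operator $PF(\mathcal L)P$ acts on $P\mathcal H_N$ as multiplication by
\begin{equation}\label{binom}
\sum_{k=0}^NW_kF\big((2k-N)\Omega\big),\quad W_k=\binom Nkp_+^kp_-^{N-k}.
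\end{equation}

The value $Q\phi(\vec r)$ is the average of $\phi$ over a Gaussian with center $a\vec r$ and variance $a\sigma^2/2$ per coordinate. So $Q$ multiplies a polynomial of degree $N$ by $a^N$, up to terms of lower degree. Although $Q$ is not symmetric, Eq.~(\ref{lin}) is therefore block triangular with respect to the spaces $\mathcal H_N$.

In the $N$th diagonal block, a solution proportional to $e^{-i\omega z}$ satisfies
\[
(\mathcal L^2-\omega^2)f=2n_2a^N\mathcal LPf .
\]
For noninteger $\nu=\omega/\Omega$ we invert $\mathcal L^2-\omega^2$, apply $P$, and use Eq.~(\ref{binom}) together with $2n_2a=\Omega/\tau$. A nonzero solution exists exactly when Eq.~(\ref{disp}) holds. The blocks $N=0$ and $N=1$ give no noninteger roots.

To locate the roots for $N\ge2$, pair the terms $k$ and $N-k$. Since $p_+/p_-=e^{2\eta}$, the right-hand side of Eq.~(\ref{disp}) becomes
\begin{equation}\label{paired}
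a^{N-1}\sum_{k>N/2}(W_k+W_{N-k})\frac{\tanh l\eta}{\tanh\eta}\,\frac l{l^2-\nu^2},
\end{equation}
with $l=2k-N$. As a function of $\nu^2$ it has $\lceil N/2\rceil$ poles and increases between them. At $\nu=0$ it is at most $a^{N-1}<1$, because $\tanh l\eta\le l\tanh\eta$ and $\sum_kW_k=1$. There is thus one root $\nu^2$ between zero and the first pole, and one between each pair of neighboring poles. These are all the roots, since clearing denominators gives a polynomial of degree $\lceil N/2\rceil$ in $\nu^2$. Every diagonal block therefore has only real frequencies.

It remains to pass from polynomials to arbitrary perturbations. The operator $Q$ is compact, since its squared Hilbert-Schmidt norm is
\begin{equation}
\int\frac{I\,(R^2*I)}{J^2}\le R(0)\int\frac IJ<\infty .
\end{equation}
The generator of Eq.~(\ref{lin}) is thus a skew-adjoint operator plus a compact one. The skew-adjoint part has the frequencies $\nu\in\mathbb Z$, each of infinite multiplicity, and these remain in the spectrum.

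Split the space into degrees $\le N$ and degrees $>N$. The first part is finite dimensional and invariant, and solutions in it grow at most polynomially. The second part evolves autonomously. By compactness, its generator differs from a skew-adjoint one by an operator of norm $\epsilon_N\to0$, so it grows no faster than $e^{\epsilon_N|z|}$. The coupling between the parts is bounded, and Duhamel's formula gives the estimate in (C).

A given noninteger $\nu$, real or complex, lies outside the spectrum of the second part once $\epsilon_N$ is smaller than $\Omega$ times its distance from $\mathbb Z$. It then belongs to the full spectrum exactly when it belongs to that of the first part. This proves (C). Some algebraic growth cannot be excluded, since a tilt already makes the beam drift linearly.

For $N=2$, Eq.~(\ref{disp}) gives $\omega^2=(4-2a)\Omega^2$. This is the frequency obtained by linearizing the equation for the beam radius in Ref.~\cite{KBW}. The modes with $N\ge3$ lie outside the Gaussian ansatz. For $N=3$ we find
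\begin{equation}
1=\frac{3a^2}4\Big[\frac{3+\tau^2}{9-\nu^2}+\frac{1-\tau^2}{1-\nu^2}\Big].
\end{equation}
Near the threshold (\ref{threshold}) we have $a\to1$ and $\tau\to0$, and the lower root $\nu^2$ tends to zero. The soliton then has an asymmetric internal mode that is much slower than its breathing, but this mode never becomes unstable. In the coherent limit $\tau\to1$, Eq.~(\ref{disp}) reduces to $\nu^2=N^2-Na^{N-1}$.

In conclusion, the threshold for incoherent self-trapping in a logarithmic medium is independent of the shape of the nonlocal response as well as of its range. For every radially nonincreasing response with a finite logarithmic moment, solitons with modal decay rate $\beta$ exist exactly when $n_2\beta>1$. For the diffusive response, all single-hump solitons obey the optimal bound $n_2\theta^2>2$. For the Gaussian response, the Gaussian-Schell solitons are linearly stable at every degree of coherence and nonlocality, and their internal modes follow from a single dispersion relation. We have not addressed uniqueness, nonlinear stability, or stability for non-Gaussian responses.

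\end{document}
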